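\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf A}
\newcommand{\sL}{\mathsf L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fF}{\mathfrak F}
\newcommand{\Lop}{\mathrm{Lop}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Nonlinear transverse instability]{Nonlinear transverse instability of weakly stable quasilinear boundary value problems}
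\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that geometric optics expansions of weakly stable quasilinear boundary value problems are unstable for the full nonlinear equations. In the configuration for which Kilque proved instability of simplified linearized models, a boundary perturbation of size $\eps^M$, with $M$ arbitrary, raises the amplitude of an exact smooth solution from $\eps$ to $\eps^{2/3+\delta}$. The mechanism can be iterated, each step multiplying the exponent by $2/3$. For the three dimensional isentropic Euler equations, with the boundary condition studied by Kilque and almost every subsonic Mach number, the solution reaches the amplitude $\eps^\delta$ for any $\delta>0$. The same holds, with no resonance assumption, for generic strictly hyperbolic $3\times3$ problems of this class with two incoming modes.
\end{abstract}

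\maketitle

This paper concerns quasilinear hyperbolic boundary value problems whose Lopatinskii determinant vanishes in the hyperbolic region. In such problems a boundary term of size $\eps^2$ and wavelength $\eps$ produces a wave of size $\eps$. Formal expansions of this kind were proposed for Mach stems and vortex sheets in \cite{MR,AM}. They were justified for linear problems in \cite{CG} and for semilinear ones in \cite{CGW}. In the quasilinear case Coulombel and Williams \cite{CW} built approximate solutions of every order and left their stability open.

Williams \cite{Wi} studied a two dimensional linear model with an oscillating zero order coefficient and gave examples of double amplification; see also \cite{Za}. Kilque \cite{Ki}, developing an idea that he credits to Coulombel, found a pair of resonances that returns a transverse perturbation to the boundary, where it is amplified again. He proved that such a perturbation reaches the leading profile in two simplified models of the linearized profile equations, for a specially chosen forcing term \cite[Theorems 4.2 and 4.3]{Ki}. He also found that his configuration does not occur for the Euler equations with a particular boundary condition, which left open the possibility that gas dynamics is stable.

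We work with exact solutions of the quasilinear system, and we perturb any approximate solution of \cite{CW} with nonzero leading profile. In Kilque's configuration, a perturbation smaller than any given power of $\eps$ produces a response of size almost $\eps^{2/3}$, much larger than the wave itself. For the Euler equations we exhibit another pair of transverse resonances, passing through the vorticity mode. It is available again for the new wave, so the instability repeats and the response exceeds any prescribed positive power of $\eps$.

The exponent has a simple explanation. Measure lengths in wavelengths, and consider a wave of amplitude $A$ and a perturbation growing at rate $\rho$. Each of two interactions with the wave multiplies the perturbation by $A/\rho$, and the amplified reflection multiplies it by $1/\rho$. The loop closes when $\rho^3=A^2$, and the perturbation behaves linearly until its amplitude is $\rho=A^{2/3}$. At this scale the coupling between consecutive orders of the profile equations in \cite{Ki} is replaced by one scalar equation on the boundary.

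Several tools are borrowed. The use of high order approximate solutions goes back to Gu\`es \cite{Gu} and, for instability, to Grenier \cite{Gr}. Instabilities of oscillating solutions to Cauchy problems are studied in \cite{CGM,LT}, and constructions in which each layer destabilizes the next appear in \cite{CM}. We treat evanescent modes as in \cite{Le}. To obtain exact solutions we solve in the whole space and take a trace, a device from boundary control \cite{Ru}.

Section~1 contains the assumptions and the results. Section~2 derives the scalar equation, and Section~3 solves the constant coefficient problem in suitable classes of oscillating functions. The instability is proved in Section~4. Sections~5 and~6 verify its hypotheses for $3\times3$ systems and for gas dynamics.

\section{Notation and assumptions}

\subsection{Position of the problem}

Let $d\ge2$, $t_0>0$, $\Omega'=(-\infty,t_0]\times\R^{d-1}$ and $\Omega=\Omega'\times\R_+$. We write $z=(z',x_d)$, $z'=(t,y)$, $\partial_0=\partial_t$ and $\partial'=(\partial_0,\dots,\partial_{d-1})$. The problem is
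\begin{equation}\label{pb}
\begin{cases}
L(u,\partial)u:=\partial_tu+\sum_{i=1}^dA_i(u)\partial_iu=0&\text{in }\Omega,\\
Bu|_{x_d=0}=\eps^2G(z',\phi\cdot z'/\eps)+h(z')&\text{on }\Omega',\\
u=0&\text{for }t\le0.
\end{cases}
\end{equation}
Here $G\in H^\infty(\R^d\times\mathbb T)$ vanishes for $t\le0$, and $h$ is the perturbation.

\begin{assumption}\label{A1}
The $A_i$ are smooth real $N\times N$ matrices, and the system is hyperbolic with constant multiplicity for $u$ near $0$. The matrix $A_d(0)$ is invertible. The real matrix $B$ is onto, and its rank is the number of positive eigenvalues of $A_d(0)$.
\end{assumption}

Set $A_0=I$, $\sA_i=A_d^{-1}A_i$, $\sA(\zeta)=\sum_{i<d}\zeta_i\sA_i(0)$ and $\sL=\partial_d+\sA(\partial')$. The interior equation is equivalent to
\begin{equation}\label{normal}
\sL u+\sum_{i<d}\big(\sA_i(u)-\sA_i(0)\big)\partial_iu=0.
\end{equation}

The \emph{roots} of $\zeta=(\tau,\eta)\in\R^d$ are the eigenvalues of $-\sA(\zeta)$. A real frequency $\alpha=(\zeta,\xi)$ is said to lie \emph{above} $\zeta$, and it is \emph{characteristic} if $\xi$ is a root. A point $\zeta\ne0$ is \emph{glancing} if some characteristic frequency above it has group velocity tangent to the boundary. If $\zeta\neq0$ is not glancing, each real root is semisimple and extends to an analytic function $\xi(\zeta)$. We call $\alpha$ \emph{incoming} if $\partial_\tau\xi<0$ and \emph{outgoing} if $\partial_\tau\xi>0$.

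Let $\pi_\alpha$ be the spectral projector onto $\ker(\xi+\sA(\zeta))$. Let $R_\alpha$ be the inverse of $\xi+\sA(\zeta)$ on $\ker\pi_\alpha$, extended by zero on the range of $\pi_\alpha$. For noncharacteristic $\alpha$ we have $\pi_\alpha=0$, and $R_\alpha$ is the full inverse. For incoming or outgoing $\alpha$, Lax's lemma reads
\[
\pi_\alpha\sL\pi_\alpha=X_\alpha\pi_\alpha,\qquad X_\alpha:=\partial_d-\nabla\xi(\zeta)\cdot\partial'.
\]

\subsection{Weak Kreiss--Lopatinskii condition}

For $\Im\tau<0$ let $E_-(\zeta)$ be the stable subspace of $-i\sA(\zeta)$. It extends continuously to real $\zeta\ne0$. At a nonglancing point it is the sum of the incoming eigenspaces and of the spectral subspace $E^e_-(\zeta)$ of the roots with positive imaginary part \cite[Chapter 4]{BS}. Let $\Delta(\zeta)=\det B|_{E_-(\zeta)}$, computed in a local analytic basis.

\begin{assumption}\label{A2}
For $\zeta\ne0$ with $\Im\tau\le0$, we have $\ker B\cap E_-(\zeta)=\{0\}$ except on a real cone $\Upsilon$ containing $\phi$. Points of $\Upsilon$ are nonglancing, have only real roots, and satisfy $\partial_\tau\Delta\ne0$.
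\end{assumption}

This is the WR class considered in \cite{CG,CW,Ki}. For $\zeta\in\Upsilon$, choose a real unit vector $e_\zeta$ spanning $\ker B\cap E_-(\zeta)$ and a real linear form $b_\zeta$ with kernel $BE_-(\zeta)$. We take both constant along lines through the origin. For $\alpha$ incoming above $\zeta$, put $e_\alpha=\pi_\alpha e_\zeta$. As in \cite[Proposition 3.5]{CG},
\begin{equation}\label{lop}
X^{\Lop}_\zeta:=b_\zeta B\sum_{\alpha\text{ incoming}}R_\alpha\sA(\partial')e_\alpha=c_\zeta(\partial_t+\mathbf v_\zeta\cdot\nabla_y),\qquad c_\zeta\in\R^*,\quad \mathbf v_\zeta\in\R^{d-1}.
\end{equation}
Indeed $-R_\alpha\sA(\zeta')e_\alpha$ is the derivative of $\pi_\alpha$ in the direction $\zeta'$, applied to $e_\alpha$. The symbol of \eqref{lop} is therefore a nonzero multiple of $d\Delta(\zeta)$.

\subsection{Oscillations}

An \emph{error of order $M$} is a family $f^\eps$, on $\Omega$ or $\Omega'$, such that $\sup_t\|(\eps\partial)^jf^\eps(t)\|_{L^2}\le C_j\eps^M$ for all multi-indices $j$. Let $\Phi=(\chi\cdot z)_\chi$, where $\chi$ runs over the incoming frequencies above $\phi$.

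\begin{assumption}\label{A3}
For every $M$, problem \eqref{pb} with $h=0$ is solved up to errors of order $M$ by a real family $(\eps U_1+\eps^2W^\eps)(z,\Phi/\eps)$. The profiles are periodic in the last variables, bounded in $H^\infty$ and zero for $t\le0$. The leading profile does not depend on $M$, and
\[
U_1=\sum_\chi\sum_{k\ne0}\bar\sigma_{k\chi}(z)e^{ik\theta_\chi},\qquad \bar\sigma_{k\chi}|_{x_d=0}=\bar a_k(z')e_\chi,
\]
where the functions $\bar a_k(t_0,\cdot)$ are not all zero.
\end{assumption}

Theorem 1.10 of \cite{CW} provides such families on some interval $t\le T_0$, for every $G$. It applies to systems that are strictly hyperbolic or, after a change of unknown, conservative. It requires that the phases above $\phi$ be nonresonant, with a polynomial lower bound for $|\det L(0,\sum k_\chi\chi)|$ when at least two of the integers $k_\chi$ are nonzero. The equation for $\bar a$ has a nonzero multiple of $b_\phi\partial_\theta G$ as its source. So Assumption~\ref{A3} holds for some $t_0\le T_0$ unless that source vanishes for $t\le T_0$.

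Given $\mathbb Q$-independent vectors $\phi^0=\phi,\phi^1,\dots,\phi^n$ in $\Upsilon$, let $\Lambda$ be the group they generate. The \emph{level} of $\zeta=\sum k_l\phi^l\ne0$, and of any frequency above it, is the least $l$ with $k_l\ne0$. An outgoing frequency above a point of $\Lambda\cap\Upsilon$ is called \emph{amplified}.

\begin{definition}\label{chain}
These vectors form a \emph{chain of length $n$} if $\Lambda$ has no glancing point and there is a set $\cS=-\cS$ of characteristic frequencies above $\Lambda$ with the following properties.
\begin{itemize}
\item[(a)] $\cS$ contains $0$ and all incoming frequencies above $\Lambda\cap\Upsilon$, but no amplified frequency. If it contains an outgoing frequency above $\zeta$, it contains all the incoming ones above $\zeta$.
\item[(b)] If $\alpha,\alpha'\in\cS$ and $\alpha+\alpha'$ is characteristic, then either $\alpha+\alpha'\in\cS$, or $\alpha+\alpha'$ is amplified and has higher level than both $\alpha$ and $\alpha'$.
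\item[(c)] For each $K$ there is $C$ with the following property. Let $(\zeta,\xi),(\zeta',\xi')\in\cS$ have $|k_l|,|k_l'|\le K$ for all $l\ge1$. Then every root of $\zeta+\zeta'$ other than $\xi+\xi'$ is at distance at least $C^{-1}(1+|k_0|+|k_0'|)^{-C}$ from $\xi+\xi'$.
\item[(d)] Let $\omega$ be outgoing above $\phi^l$, let $\chi$ be incoming above $\phi^{l-1}$, and let $j,k\in\Z^*$. Then $j\omega+k\chi$ is not amplified, and it belongs to $\cS$ only if $j=k$.
\item[(e)] The numbers $\Gamma(\phi^{l-1},\phi^l)$, $1\le l\le n$, defined in \eqref{Gamma} are nonzero.
\end{itemize}
\end{definition}

The set $\cS$ lists the oscillations present at leading order. Condition (e) says that each wave returns a perturbation at the next frequency to the boundary.

\subsection{Main results}

\begin{theorem}\label{main}
Let Assumptions \ref{A1}--\ref{A3} hold, and suppose that there is a chain of length $n\ge1$. Let $M\in\mathbb N$ and $\delta>0$. For all small $\eps$ there are perturbations $\bar h^\eps,h^\eps$ of norm at most $\eps^M$ in $H^M(\Omega')$, and corresponding exact solutions $\bar u^\eps,u^\eps\in H^\infty(\Omega)$ of \eqref{pb}, such that
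\begin{gather*}
\|\bar u^\eps-\eps U_1(z,\Phi/\eps)\|_{L^\infty(\Omega)}\le C\eps^2,\qquad
u^\eps=\bar u^\eps\quad\text{for }t\le t_0-C\eps^{1/3}|\log\eps|,\\
\|u^\eps\|_{L^\infty(\Omega)}\ge\eps^{(2/3)^n+\delta}.
\end{gather*}
\end{theorem}

\begin{theorem}\label{examples}
Chains exist, and \cite[Theorem 1.10]{CW} applies, in the following cases.
\begin{itemize}
\item[(i)] Let Assumptions 1--6 of \cite{Ki} hold. Suppose that the vectors $e_{\phi_1},e_{\phi_3},e_{\psi_1}$ and the coefficients of the interactions $(\phi_1,\psi_1)\to\nu_2$ and $(\nu_2,\phi_3)\to\psi_2$ are nonzero. Then there is a chain of length $1$ with $\phi^1\in\mathbb Q\psi$.
\item[(ii)] Consider a strictly hyperbolic $3\times3$ system satisfying Assumptions \ref{A1} and \ref{A2}. Let the roots of $\phi$ be $\xi_1,\xi_3$ (incoming) and $\xi_2$ (outgoing), and let both incoming components of $e_\phi$ be nonzero. If $(\xi_3-\xi_1)/(\xi_1-\xi_2)$ lies outside a fixed null set, and $(dA_i(0))_i$ lies outside two hyperplanes, there are chains of every length.
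\item[(iii)] Consider the three dimensional isentropic Euler equations with any sound speed $c(v)>0$ and the boundary condition of \cite[Section 5]{Ki}. For almost every Mach number in $(0,1)$ and every $\phi\in\Upsilon$, there are chains of every length made of pairwise transverse frequencies.
\end{itemize}
\end{theorem}

Thus the response reaches $\eps^{2/3+\delta}$ in case (i), and $\eps^\delta$ in cases (ii) and (iii), for every $\delta>0$.

\begin{remark}
The nondegeneracy in (i) is also used in the proof of \cite[Theorem 4.2]{Ki}, and some such condition is needed to exclude linear systems. The chains in (ii) consist of incommensurable multiples of $\phi$. Section~6 proves (iii) for a family of boundary conditions, under an explicit arithmetic condition. Our perturbations depend on $\eps$ and are not obtained from one fixed profile. We do not prove that the solution reaches size one.
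\end{remark}

\section{Derivation of the reduced system}

We use rescaled variables $Z=(Z',Z_d)$, $Z'=(T,Y)$, in which the wavelength is a small number $\rho$. Writing $u=\rho U(Z)$ and replacing each $\sA_i$ by a Taylor polynomial turns \eqref{normal} into $\sL U+\cN(U)=0$, where
\begin{equation}\label{N}
\cN(U)=\cN_2(U,U)+\sum_{j=3}^J\rho^{j-2}\cN_j(U,\dots,U),\qquad
\cN_2(U,V)=\sum_{i<d}(d\sA_i(0)U)\,\rho\partial_iV.
\end{equation}
Each $\cN_j$ is multilinear with constant coefficients and contains one tangential derivative $\rho\partial_i$. For amplitudes $f,f'$ carried by frequencies above $\zeta,\zeta'$, the leading interaction is
\[
q(f,f')=i\sum_{k<d}\big[\zeta'_k(d\sA_k(0)f)f'+\zeta_k(d\sA_k(0)f')f\big].
\]
The frequencies will be clear from the subscripts of the amplitudes. For $\sigma=\pi_\alpha\sigma$, define the \emph{wave} $[\sigma]_\alpha=(\sigma+i\rho R_\alpha\sA(\partial')\sigma)e^{i\alpha\cdot Z/\rho}$. A direct computation gives
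\begin{equation}\label{wave}
\sL[\sigma]_\alpha=\big(X_\alpha\sigma+i\rho\,\sL R_\alpha\sA(\partial')\sigma\big)e^{i\alpha\cdot Z/\rho}.
\end{equation}

\subsection{The loop}

In this section $\phi,\psi$ denote two consecutive vectors of a family satisfying (a)--(d), and $\nu=\phi+\psi$. The letters $\chi$ and $\alpha$ denote incoming frequencies above $\phi$ and $\psi$, the letter $\beta$ a characteristic frequency above $\nu$, and $\omega$ an outgoing frequency above $\psi$. Given a scalar function $a(Z')$, solve successively, forward in time,
\begin{align}
X_\alpha\sigma_\alpha&=0,\qquad \sigma_\alpha|_{Z_d=0}=ae_\alpha,\label{r1}\\
X_\beta\sigma_\beta&=-\sum_{\alpha+\chi=\beta}\pi_\beta\,q(\sigma_\alpha,e_\chi),\label{r2}\\
X_\omega w_\omega&=-\sum_{\beta-\chi=\omega}\pi_\omega\,q(\sigma_\beta,e_{-\chi}).\label{r3}
\end{align}
If $\nu\notin\Upsilon$, the incoming traces in \eqref{r2} are determined by $B\sum_\beta\sigma_\beta|_{Z_d=0}\in BE^e_-(\nu)$. If $\nu\in\Upsilon$, the outgoing $\sigma_\beta$ vanish by (b), and the incoming traces are $a'e_\beta$, where
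\begin{equation}\label{r4}
X^{\Lop}_\nu a'=-a\,b_\nu B\sum_{\alpha,\chi}R_{\alpha+\chi}\,q(e_\alpha,e_\chi).
\end{equation}
Set $\mathcal Ra=b_\psi B\sum_\omega w_\omega|_{Z_d=0}$.

To find the symbol $\mathcal R(s,\eta)$, take $a=e^{sT+i\eta\cdot Y}$ with $\Re s>0$, and omit this factor. Each transport field becomes $\partial_d+\lambda$. Here $\lambda$ is a real multiple of some $s+i\mathbf v\cdot\eta$ with $\mathbf v$ real, and the multiple is positive for incoming frequencies and negative for outgoing ones. Then
\begin{equation}\label{sym}
w_\omega(0)=\sum_{\beta-\chi=\omega}\pi_\omega\,q(I_{\beta\omega},e_{-\chi}),\qquad I_{\beta\omega}:=\int_0^\infty e^{\lambda_\omega Z_d}\sigma_\beta\,dZ_d,
\end{equation}
where
\[
I_{\beta\omega}=
\begin{cases}
\displaystyle\sum_{\alpha+\chi=\beta}\frac{\pi_\beta q(e_\alpha,e_\chi)}{(\lambda_\alpha-\lambda_\beta)(\lambda_\alpha-\lambda_\omega)}&\text{if $\beta$ is outgoing},\\[14pt]
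\displaystyle\frac1{\lambda_\beta-\lambda_\omega}\Big(\sigma_\beta(0)-\sum_{\alpha+\chi=\beta}\frac{\pi_\beta q(e_\alpha,e_\chi)}{\lambda_\alpha-\lambda_\omega}\Big)&\text{if $\beta$ is incoming}.
\end{cases}
\]
With either boundary condition, $\sigma_\beta(0)$ is a combination of fractions $(s+i\mathbf v\cdot\eta)^{-1}$. Hence $\mathcal R(s,\eta)$ is a finite combination of fractions $(s+i\mathbf v\cdot\eta)^{-1}(s+i\mathbf v'\cdot\eta)^{-1}$. We define
\begin{equation}\label{Gamma}
\Gamma(\phi,\psi)=\mathcal R(1,0).
\end{equation}

\subsection{The dispersion relation}

Let $(\mathbf p_k)_{k\ne0}$ be a nonzero, rapidly decreasing sequence with $\mathbf p_{-k}=\overline{\mathbf p_k}$. It will list the Fourier coefficients of the wave being perturbed. The $j$-th harmonic of the perturbation will be governed by
\[
\cD_j=j^{-1}\big(iX_\psi^{\Lop}+j^3|\mathbf p_j|^2\mathcal R\big),\qquad j\ge1.
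\]
Let $\gamma_*$ be the supremum of $\Re s$ over the zeros of all the symbols $\cD_j(s,\eta)$ with $\Re s>0$ and $\eta$ real. We write $\mathscr S$ for the Schwartz space.

\begin{lemma}\label{disp}
Suppose that $\Gamma(\phi,\psi)\ne0$. Then $0<\gamma_*<\infty$, and for $\gamma>\gamma_*$ each $\cD_j$ has a continuous causal inverse on $e^{\gamma T}\mathscr S(\R^d)$. Moreover, for every $\delta'>0$ there are an index $j$ and a function $a_0\in\bigcap_{\gamma>\gamma_*}e^{\gamma T}\mathscr S$, zero for $T\le0$, such that $\cD_ja_0$ is supported in $0\le T\le1$ and
\[
\|a_0(T)\|_{L^\infty}\ge e^{(\gamma_*-\delta')T}\qquad\text{for all large }T.
\]
\end{lemma}

\begin{proof}
At $\eta=0$ the symbol of $iX^{\Lop}_\psi+\mathcal R$ is $ic_\psi s+\Gamma s^{-2}$. Its zeros are the three cube roots of a nonzero number, so one has positive real part. The real parts of all zeros are bounded above, since $|\mathcal R|\le C(\Re s)^{-2}$. By homogeneity, the zeros of $\cD_j$ are obtained from these by a dilation of factor $j|\mathbf p_j|^{2/3}$, which is bounded in $j$. Thus $0<\gamma_*<\infty$.

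Write $\cD_j=P/Q$, where $Q$ is a product of factors $s+i\mathbf v\cdot\eta$ and the polynomial $P$ has constant leading coefficient in $s$. All roots of $P(\cdot,\eta)$ have real part at most $\gamma_*$. So $|P|$ is bounded below on $\Re s\ge\gamma$, and $Q/P$ is holomorphic in $s$ there, with polynomially bounded derivatives. This gives the inverse.

The roots of $P$ are continuous in $\eta$, and locally analytic on a dense open set. We can therefore choose $j$, a ball, and a smooth root $s(\eta)$ on that ball with $\Re s>\max(0,\gamma_*-\delta'/4)$. Let $0\ne f_0\in C_c^\infty$ be supported in the ball. Let $\Theta(T)$ be smooth, equal to $0$ for $T\le0$ and to $1$ for $T\ge1$. Put
\[
f=\int e^{s(\eta)T+i\eta\cdot Y}f_0(\eta)\,d\eta,\qquad a_0=Q(\Theta f),
\]
where $Q$ acts as a differential operator. Then $\cD_ja_0=P(\Theta f)$ has the required support. For $T\ge1$, the Schwartz seminorms in $Y$ of $a_0$ and of its time derivatives are $O(T^Ce^{\gamma_*T})$. Plancherel's theorem gives $\|a_0(T)\|_{L^2}\ge ce^{(\gamma_*-\delta'/4)T}$. We conclude with $\|a_0\|_{L^\infty}\ge\|a_0\|_{L^2}^2/\|a_0\|_{L^1}$.
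\end{proof}

\section{Existence for the constant coefficient problem}

\subsection{Functional framework}

Fix $1\le m\le n$ and $\gamma>0$. We only use frequencies above the group $\Lambda_m$ generated by $\phi^0,\dots,\phi^m$, and we assign level $m$ to $\zeta=0$. Let $\rho\to0$ and weights $\mu_l$, all depending on $\eps$, satisfy
\begin{equation}\label{weights}
0<\mu_0\le\dots\le\mu_{m-1}=\sqrt\rho,\qquad\mu_m=1,\qquad \mu_{l-1}^2\le\rho\mu_l\quad(1\le l\le m).
\end{equation}
Write $\mu(\zeta)$ or $\mu(\alpha)$ for the weight of the corresponding level. The level of a sum is at least the smaller of the two levels, so
\begin{equation}\label{submult}
\mu(\zeta)\mu(\zeta')\le\max\big(\mu(\zeta),\mu(\zeta')\big)\,\mu(\zeta+\zeta').
\end{equation}

All functions below are families depending on $\eps$. They are defined for $T\le0$, $Z_d\ge0$, and vanish for $T\le-T_\eps$, where $T_\eps$ is given. We use three kinds of coefficients.
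\begin{itemize}
\item $f$ is \emph{slow} if each $Z^i\partial^j(e^{-\gamma T}f)$ is bounded uniformly in $\eps$. The same term applies to functions of $Z'$.
\item $f$ is \emph{rough} if these bounds hold with $\partial_d$ replaced by $\rho\partial_d$.
\item A \emph{layer} is a function $f(Z',Z_d/\rho)$ with $f$ slow.
\end{itemize}
Layers, and slow functions multiplied by $e^{i\xi Z_d/\rho}$, are rough. A series indexed by frequencies, or by pairs of frequencies, is \emph{admissible} if only a fixed finite set of values of $(k_1,\dots,k_m)$ occurs, and every seminorm of the coefficients decreases rapidly in the indices $k_0$, uniformly in $\eps$.

\begin{definition}
$\fU$ is the space of admissible series
\begin{equation}\label{class}
V=\sum_{\alpha\in\cS}\mu(\alpha)\,\sigma_\alpha\,e^{i\alpha\cdot Z/\rho}+\sum_{\zeta\in\Lambda_m}\mu(\zeta)\,(v_\zeta+\rho w_\zeta)\,e^{i\zeta\cdot Z'/\rho},
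\end{equation}
with $\sigma_\alpha$ slow, $w_\zeta$ rough, and $v_\zeta$ a layer that is zero for $\zeta\in\Upsilon$.

$\fF$ is the space of pairs $(F,g)$ of admissible series of the following form. The interior term $F$ is as in \eqref{class}, except that layers are allowed for all $\zeta$, and the first sum runs over the pairs in $\cS^2$ whose sum $\alpha$ is not amplified. The boundary term is $g=\rho\sum\mu(\zeta)g_\zeta e^{i\zeta\cdot Z'/\rho}$ with $g_\zeta$ slow. We identify $F$ with $(F,0)$.
\end{definition}

The larger space $\fU^{\mathrm t}$ is defined like $\fU$, but without the support condition and with bounds $C_j(1+|Z|)$ on the derivatives of the coefficients. Its layers are still rapidly decreasing in $Z_d/\rho$. The operators $\rho\partial_i$, $i<d$, preserve $\fU$ and $\fU^{\mathrm t}$.

\begin{lemma}\label{prod}
If all arguments are in $\fU^{\mathrm t}$ and one of them is in $\fU$, then $\cN_2$ and $\rho\cN_j$, $j\ge3$, take values in $\fF$.
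\end{lemma}

\begin{proof}
By \eqref{submult}, every product that carries a factor $\rho$ is a rough term of $\fF$. A layer multiplied by a layer, or by a term of the first sum in \eqref{class}, is a layer. A product of two terms of the first sum has the required form unless its frequency is amplified. In that case, if it has level $l$, then (b) and \eqref{weights} bound its weight by $\mu_{l-1}^2\le\rho\mu_l$. So it is a rough term. Convolution preserves admissibility.
\end{proof}

\subsection{Approximate solvability}

\begin{lemma}\label{solve}
For $(F,g)\in\fF$ there is $V\in\fU$, with the same tangential frequencies, such that $(\sL V-F,\,BV|_{Z_d=0}-g)\in\rho\fF$.
\end{lemma}

\begin{proof}
We treat each $\zeta$ separately and omit $\mu(\zeta)$. Transport equations are solved by integrating along straight characteristics from the past. Thanks to the factor $e^{\gamma T}$, a slow source gives a slow solution, and a rough source gives a solution $\sigma$ with both $\sigma$ and $\partial_d\sigma$ rough. In Step~1 all incoming traces are set to zero.

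\emph{Step 1: interior terms, $\zeta\ne0$.} For a source $fe^{i\alpha\cdot Z/\rho}$ from the first sum, take
\begin{equation}\label{osc}
[\sigma]_\alpha-i\rho R_\alpha f\,e^{i\alpha\cdot Z/\rho},\qquad X_\alpha\sigma=\pi_\alpha f.
\end{equation}
The wave is present only if $\alpha$ is characteristic, and then $\alpha\in\cS$ by (b). By \eqref{wave}, the error is $\rho$ times a source of the same kind.

For a layer $f(Z',Z_d/\rho)$, solve $(\partial_x+i\sA(\zeta))v=f(Z',x)$. Integrate from $0$ on $E^e_-(\zeta)$ and from $+\infty$ on the other spectral subspaces. Then $v$ is slow, and $\rho v(Z',Z_d/\rho)$ solves the equation up to $\rho$ times a layer.

For a source $\rho f$ with $f$ rough, take one wave $\rho[\sigma]_\alpha$ for each real root $\xi$, with
\begin{equation}\label{roughsolve}
X_\alpha\sigma=e^{-i\xi Z_d/\rho}\pi_\alpha f.
\end{equation}
On the spectral subspace of the nonreal roots, invert $\partial_d+i\sA(\zeta)/\rho$ by convolution with its decaying kernel, which has mass $O(\rho)$. In both cases the error is $\rho^2$ times a rough function.

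\emph{Step 2: boundary condition, $\zeta\notin\Upsilon\cup\{0\}$.} Apply $(B|_{E_-(\zeta)})^{-1}$ to the boundary defect. Lift the incoming components by waves with $X_\alpha\sigma=0$. Lift the component $e\in E_-^e(\zeta)$ by the layer $e^{-i\sA(\zeta)Z_d/\rho}e(Z')$, and remove its interior error as in Step~1. This gains a factor $\rho$ in the defect. The initial defect is $O(\rho)$ unless $\cS$ contains an outgoing frequency above $\zeta$. In that case (a) shows that the lifted waves belong to $\fU$, and we perform the correction twice. The final defect is $O(\rho^2)$.

\emph{Step 3: boundary condition, $\zeta\in\Upsilon$.} Now $\cS$ has no outgoing frequency above $\zeta$, so the trace still to be produced is $\rho g'$ with $g'$ slow. Solve $iX_\zeta^{\Lop}a=b_\zeta g'$, and add the incoming waves with $X_\alpha\sigma_\alpha=0$ and $\sigma_\alpha|_{Z_d=0}=ae_\alpha$. Since $Be_\zeta=0$, they contribute $i\rho B\sum R_\alpha\sA(\partial')e_\alpha a$ on the boundary. By \eqref{lop}, what remains is $O(\rho)$ with values in $BE_-(\zeta)$. Incoming waves of size $\rho$ remove it up to $O(\rho^2)$.

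\emph{Step 4: $\zeta=0$.} Layers, and terms of the first sum with $\alpha\ne0$, are treated as in Step~1. For the other terms and the boundary defect, we solve the problem $(\sL,B)$ exactly by Fourier--Laplace transform, as in \cite{He}. For $\Im\tau\le-\gamma$, hyperbolicity keeps the roots at distance at least $c\gamma$ from $\R$, and $B|_{E_-}$ is invertible. The spectral projectors and this inverse are smooth and semialgebraic on that closed set, so they and their derivatives have polynomial growth. They are also holomorphic in $\tau$. The solution operator is therefore causal and preserves the tangential seminorms. Normal derivatives are read from the equation. Thus slow data give a slow solution, and rough data a rough one.

\emph{Step 5: summation.} Fix $k_1,\dots,k_m$. As $|k_0|\to\infty$ we have $\zeta/k_0\to\phi$. So for large $|k_0|$ all roots are real, and the projectors and transport fields converge. The function $\Delta(\zeta/k_0)$ is analytic in $1/k_0$. If it is not identically zero, it is bounded below by a power of $1/|k_0|$ for large $|k_0|$. If it is identically zero, then $k_0X_\zeta^{\Lop}$ tends to a nonzero multiple of $X_\phi^{\Lop}$, for a continuous choice of $e_\zeta,b_\zeta$. Finally, (c) bounds the matrices $R_\alpha$ in \eqref{osc} polynomially. All the operations thus lose only powers of the indices $k_0$, and they preserve admissibility.
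\end{proof}

\section{Instability}

\subsection{Linearization around a plane wave}

Put $\psi=\phi^m$, and use the notation of Section~2 for the pair $(\phi^{m-1},\psi)$. The sequence $\mathbf p$ may depend on $\eps$, but the moduli $|\mathbf p_k|$ do not, and $\mathbf p$ has finite support if $m\ge2$. Set
\[
\mathbf P=\sqrt\rho\sum_{\chi}\sum_{k\ne0}\mathbf p_ke_\chi e^{ik\chi\cdot Z/\rho}\in\fU^{\mathrm t},
\]
\[
\cK V=\cN_2(\mathbf P,V)+\cN_2(V,\mathbf P),\qquad \cM V=(\sL V+\cK V,\,BV|_{Z_d=0}).
\]
The sign $\equiv$ denotes equality modulo $\sqrt\rho\,\fF$. Fix a vector $g_*$ with $b_\psi g_*=1$.

\begin{lemma}\label{lin}
Let $\gamma>\gamma_*$.
\begin{itemize}
\item[(1)] For $j\ge1$ and slow $a(Z')$ there is $V_j[a]\in\fU$ such that
\[
\cM V_j[a]\equiv\big(0,\ \rho\,(\cD_ja)\,g_*\,e^{ij\psi\cdot Z'/\rho}\big).
\]
Its part of level $m$ is $\sum_\alpha\sigma_\alpha e^{ij\alpha\cdot Z/\rho}$, with $\sigma_\alpha$ given by \eqref{r1}, plus a rough term of \eqref{class}.
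\item[(2)] For every $(F,g)\in\fF$ there is $V\in\fU$ with $\cM V\equiv(F,g)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the action of $\cK$.} If $V\in\fU$ has level $m$, then $\cK V\in\fF$ has level $m-1$. If $V$ has only levels below $m$, then \eqref{submult} gains a factor $\sqrt\rho$ in every product. So $\cK V\equiv0$, except for products of slow terms with amplified frequency. By (b) these have level $m$, and by (d) they come from frequencies above $\Z\nu$. Hence, for such $V$,
\begin{equation}\label{up}
\cK V\equiv\rho\sum_{j\ne0}\ \sum_{\beta-\chi=\omega}\mathbf p_{-j}\,q(\sigma_{j\beta},e_{-j\chi})\,e^{ij\omega\cdot Z/\rho}.
\end{equation}

\emph{Step 2: small terms of level $m$.} Let $V=\rho fe^{i\alpha'\cdot Z/\rho}$, with $f$ slow and $\alpha'$ characteristic above $j\psi$. We claim that there is $V'\in\fU$ of level $m-1$ with $\cM(V+V')\equiv(\sL V,BV|_{Z_d=0})$.

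If $\alpha'$ is incoming, then $V\in\rho\fU$ and we take $V'=0$. If $\alpha'=j\omega$, apply Lemma~\ref{solve} to the rough source $-\cK V$. By (d), its frequencies $j\omega+k\chi$ are not amplified. So above a point of $\Upsilon$, the outgoing traces given by \eqref{roughsolve} are integrals of slow functions against $e^{i\theta Z_d/\rho}$ with $\theta\ne0$. For fixed $j$ these $\theta$ are bounded away from zero, since they grow linearly with $|k|$. An integration by parts shows that the traces are $O(\rho)$, and Step~3 of Lemma~\ref{solve} is not needed. Thus $V'$ has only rough terms, and $\cK V'\equiv0$ by \eqref{up}.

This has two consequences. First, a source $\rho fe^{ij\omega\cdot Z/\rho}$ with $f$ slow is solved by $\rho$ times the expression \eqref{osc}. The only cost is the boundary term $\rho Bw|_{Z_d=0}\,e^{ij\psi\cdot Z'/\rho}$, where $X_\omega w=\pi_\omega f$. Second, a boundary term of frequency $j\psi$ with values in $BE_-(\psi)$ can be removed by incoming waves of size $\rho$.

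\emph{Step 3: proof of (1).} Start from $V^{(1)}=\sum_\alpha[\sigma_\alpha]_{j\alpha}$. Then $\sL V^{(1)}\equiv0$, and $b_\psi B$ applied to the coefficient of its trace equals $i\rho j^{-1}X_\psi^{\Lop}a$. Let $V^{(2)}$ be given by Lemma~\ref{solve} for the source
\[
-\sqrt\rho\sum_{\alpha,\chi,k}\mathbf p_k\,q(\sigma_{j\alpha},e_{k\chi})\,e^{i(j\alpha+k\chi)\cdot Z/\rho}\equiv-\cK V^{(1)},\qquad\sigma_{j\alpha}:=\sigma_\alpha.
\]
Multiplying all frequencies by $j$ multiplies $q$ by $j$, and divides $R$ and $X^{\Lop}$ by $j$. So Steps 1--3 of Lemma~\ref{solve} give $V^{(2)}$ the slow coefficient $j\mathbf p_j\sigma_\beta$ at the frequency $j\beta$, where $\sigma_\beta$ solves \eqref{r2} with the boundary condition stated there. Now cancel the term \eqref{up} for $V^{(2)}$ by Step~2. By \eqref{r3}, this adds $\rho j^2|\mathbf p_j|^2B\sum_\omega w_\omega$ to the boundary coefficient. The form $b_\psi$ takes the value $\rho\cD_ja$ on the total. The component in $BE_-(\psi)$ is removed by Step~2.

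\emph{Step 4: proof of (2).} Apply Lemma~\ref{solve} to $(F,g)$. Apply it again to cancel the image under $\cK$ of the part of level $m$ of the result. What remains is of the form \eqref{up}. Step~2 turns it into finitely many boundary terms $\rho f_jg_*e^{ij\psi\cdot Z'/\rho}$ with $f_j$ slow. For $j\ge1$, cancel them by means of $V_j[\cD_j^{-1}f_j]$. Here $f_j$ is extended smoothly to $T>0$, and the extension is irrelevant by causality. For $j<0$ use complex conjugation.
\end{proof}

\subsection{Iteration of the instability}

Let $\eps_l=\eps^{(2/3)^l}$. A family on $\Omega$ is \emph{of type $m$} if it is an admissible series
\begin{equation}\label{type}
\sum_{\alpha\in\cS}\eps_{l(\alpha)}\sigma_\alpha e^{i\alpha\cdot z/\eps}+\sum_{\zeta}\eps_{l(\zeta)}(v_\zeta+\eps_mw_\zeta)e^{i\zeta\cdot z'/\eps}
\end{equation}
over $\Lambda_m$, where $l(\cdot)$ is the level and $l(0)=m$. The coefficients are required to be bounded together with all their derivatives $(\eps/\eps_m)\partial_z$, except that for $v_\zeta$ and $w_\zeta$ the normal derivative is $\eps\partial_d$. The $v_\zeta$ decrease rapidly in $x_d/\eps$, with their derivatives, and vanish for $\zeta\in\Upsilon$. Type $m-1$ implies type $m$.

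\begin{proposition}\label{induct}
Let $0\le m\le n$, $M\ge1$ and $\delta>0$. There is a real family $u_m\in H^\infty(\Omega)$ of type $m$, zero for $t\le0$, that solves \eqref{pb} with $h=0$ up to errors of order $M$. Moreover there are $c>0$, points $z_\eps=(t_0,y_\eps,0)$, numbers $A\in[\eps^\delta\eps_m,\eps_m]$ and a nonzero sequence $\mathbf p$ with moduli independent of $\eps$ such that
\begin{equation}\label{pump}
\eps_m\sigma_{k\chi}(z_\eps)e^{ik\chi\cdot z_\eps/\eps}=A\big(\mathbf p_ke_\chi+O(\eps^c)\big)
\end{equation}
for $k\ne0$ and $\chi$ incoming above $\phi^m$. If $m=0$, the remainder is zero and $\mathbf p$ decreases rapidly. If $m\ge1$, only finitely many $k$ occur and $\|u_m\|_{L^\infty}\ge A$.
\end{proposition}

\begin{proof}
For $m=0$, use Assumption~\ref{A3} with $A=\eps$ and a fixed point at time $t_0$ where some $\bar a_k$ is nonzero. The Fourier series of $W^\eps$ provides the $w_\zeta$.

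Let $m\ge1$. We may assume that $\delta$ is small. Put $\kappa=\eps^{\delta/3}$, and let $u_{m-1},z_\eps,A,\mathbf p$ be given by the induction hypothesis with $\delta/3$ in place of $\delta$.

\emph{Step 1: rescaling.} Set
\[
\rho=A^{2/3}\in[\kappa\eps_m,\eps_m],\qquad Z=\frac\rho\eps(z-z_\eps),\qquad\bar U=\frac{u_{m-1}}\rho.
\]
Take $\mu_m=1$, $\mu_{m-1}=A/\rho=\sqrt\rho$, and $\mu_l=\eps_l/(\kappa\rho)$ for $l\le m-2$. For $1\le l<m$, up to bounded powers of $\kappa$, the ratios $\mu_{l-1}/\mu_l$ and $\mu_{l-1}^2/(\rho\mu_l)$ equal $\eps_{l-1}/\eps_l$ and $(\eps_l/\eps_m)^2$. Both are positive powers of $\eps$. So \eqref{weights} holds for small $\delta$.

We claim that, for some $c\in(0,\delta/3]$ with $\sqrt\rho\le\eps^c$,
\begin{equation}\label{bg}
\bar U-\mathbf P\in\eps^c\,\fU^{\mathrm t}.
\end{equation}
A slow derivative in $Z$ gains the factor $\eps_{m-1}/\rho$, and $\kappa^{-1}\eps_{m-1}/\rho$ is bounded by a positive power of $\eps$. The levels $l\le m-2$ of $\bar U$ lie in $\kappa\fU^{\mathrm t}$, by the choice of $\mu_l$. The terms with $\zeta=0$ are $O(\eps_{m-1}/\rho)$. At level $m-1$ there are no layers, and we have $\eps_{m-1}/\rho\le\kappa^{-1}\mu_{m-1}$. So the rough terms of that level, and the differences between the slow coefficients and their values at $Z=0$, contribute elements of $\kappa^{-1}(\eps_{m-1}/\rho)\fU^{\mathrm t}$. The values at $Z=0$ are given by \eqref{pump}. This proves \eqref{bg}. Note that $c$ does not depend on $\gamma$.

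\emph{Step 2: the growing mode.} Put $T_\eps=M|\log\eps|/\gamma_*$. Choose $\delta'>0$ with $6M\delta'\le c\gamma_*$, and set $\gamma=\gamma_*+\delta'$. With $j$ and $a_0$ from Lemma~\ref{disp}, let
\[
a(T,Y)=e^{-(\gamma+\delta')T_\eps}a_0(T+T_\eps,Y).
\]
This function is slow, since $e^{-\delta'T_\eps}$ absorbs the powers of $T_\eps$ produced by the translation. For some $Y_\eps$,
\begin{equation}\label{lower}
|a(0,Y_\eps)|\ge e^{-3\delta'T_\eps}\ge\eps^{c/2}.
\end{equation}
On the other hand, $\cD_ja$ is a translate of a fixed Schwartz function, multiplied by a number smaller than $\eps^M$. In the original variables, $g^\sharp=2\kappa\rho\Re\big((\cD_ja)g_*e^{ij\psi\cdot Z'/\rho}\big)$ is therefore an error of order $M$.

\emph{Step 3: nonlinear corrections.} Define
\[
\mathcal E(V)=\big(\sL V+\cN(\bar U+V)-\cN(\bar U),\ BV|_{Z_d=0}-g^\sharp\big).
\]
If $V,V'\in\kappa\fU$ and $V-V'\in\theta\fU$ for a scalar $\theta=\theta(\eps)$, then
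\begin{equation}\label{contr}
\mathcal E(V)-\mathcal E(V')-\cM(V-V')\in\eps^c\theta\,\fF.
\end{equation}
To see this, expand by multilinearity. Terms with a further factor $V$, $V'$ or $\bar U-\mathbf P$ are covered by Lemma~\ref{prod} and \eqref{bg}. The other terms are at least cubic, so they carry a factor $\rho$ and two factors $\mathbf P$. By \eqref{submult}, the second factor $\mathbf P$ gains $\sqrt\rho$.

Let $V^1=2\kappa\Re V_j[a]$. Lemma~\ref{lin}(1) and \eqref{contr} give $\mathcal E(V^1)\in\kappa\eps^c\fF$. Suppose that $V^i$ is real and $\mathcal E(V^i)\in\kappa\eps^{ic}\fF$. Apply Lemma~\ref{lin}(2) to $-\mathcal E(V^i)$ and take the real part. This gives $V^{i+1}\in V^i+\kappa\eps^{ic}\fU$, and $\mathcal E(V^{i+1})\in\kappa\eps^{(i+1)c}\fF$ by \eqref{contr}.

Set $u_m=u_{m-1}+\rho V^i$, with $i$ and the Taylor order $J$ large but fixed. The functions $\bar U$ and $V^i$ are bounded with their derivatives $\rho\partial_Z$. So the Taylor remainders at $\bar U+V^i$ and at $\bar U$ differ by $O(\rho^{J-1})$, with rapid decay in $Z$, and likewise for these derivatives. Hence the errors of $u_m$ differ from those of $u_{m-1}$ by errors of order $M$.

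\emph{Step 4: the new wave.} Since $\kappa\rho\mu_l\le\eps_l$ and $\rho\le\eps_m$, the family $u_m$ has type $m$. Take as new base point $Z=(0,Y_\eps,0)$, and put $A'=\kappa\rho|a(0,Y_\eps)|$. By \eqref{lower}, $\kappa^3\eps_m\le A'\le\eps_m$. Since $V^i-V^1\in\kappa\eps^c\fU$, relation \eqref{pump} holds with $A'$ and $c/2$, and with a sequence $\mathbf p'$ supported on $\pm j$ and of modulus one there. On the boundary, within distance $O(\eps)$ of the new point $z'_*$,
\[
u_m=2A'\Re\big(\mathbf p'_je^{ij\psi\cdot(z'-z'_*)/\eps}\big)e_\psi+o(A').
\]
The phase covers a full period in that region, so $\|u_m\|_{L^\infty}\ge A'$.
\end{proof}

We record one more feature of the construction. The difference $u_m-u_{m-1}$ vanishes for $t\le t_0-d_m$, where $d_m=\eps T_\eps/\rho$. It is $O(\kappa\rho)$, hence $O(\eps/d_m)$, together with its derivatives $\eps\partial_z$. Here $d_1=C\eps^{1/3}|\log\eps|$ and $d_1>d_2>\cdots$. With $d_0=t_0$ and $d_{n+1}=0$, we obtain
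\begin{equation}\label{pieces}
|(\eps\partial)^ju_n|\le C_j\,\eps/d_l\qquad\text{for }t\in I_l:=[t_0-d_l,\,t_0-d_{l+1}],\quad 0\le l\le n.
\end{equation}

\subsection{Exact solutions}

We use two standard facts about the Cauchy problem in $\R^d$ for systems with constant multiplicity \cite[Chapter 7]{Me}. First, an $H^\infty$ solution with an $H^\infty$ source exists, is unique, and continues as long as it stays near $0$ with bounded Lipschitz norm. Second, if $u$ stays near $0$ and $|I|\,\|\nabla_{t,x}u\|_{L^\infty(I\times\R^d)}\le C_0$ on a time interval $I$, then
\begin{equation}\label{L2}
\sup_I\|v\|_{L^2}\le C\Big(\|v(\min I)\|_{L^2}+\int_I\|L(u,\partial)v\|_{L^2}\,dt\Big),
\end{equation}
with $C$ depending only on $C_0$ and the system. This is the estimate for Lipschitz coefficients on a unit interval, after a dilation.

\begin{proof}[Proof of Theorem \ref{main}]
Take $u_n$ from Proposition~\ref{induct}, with errors of order $M'=M+d+3$. Extend $u_n$ and $f=L(u_n,\partial)u_n$ to $x_d<0$ by Seeley's operator in the variable $x_d/\eps$. The extensions $\tilde u$ and $\tilde f$ satisfy the same bounds. In the whole space, solve
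\[
L(u,\partial)u=L(\tilde u,\partial)\tilde u-\tilde f,\qquad u=0\quad\text{for }t\le0.
\]
The right-hand side vanishes for $x_d\ge0$. The difference $v=u-\tilde u$ satisfies
\[
L(u,\partial)v=-\tilde f-\sum_i\big(A_i(u)-A_i(\tilde u)\big)\partial_i\tilde u.
\]
Let $\|v\|_s=\sum_{|j|\le s}\|(\eps\partial_x)^jv\|_{L^2}$, and work on the time interval where $|v|+\eps|\nabla_xv|\le\eps$. By \eqref{pieces} and the equation, $|\nabla_{t,x}u|\le C/d_l$ on $I_l$, so \eqref{L2} applies there. The Moser inequalities in the variable $x/\eps$ give
\[
\|L(u,\partial)(\eps\partial_x)^jv\|_{L^2}\le C_s\big(d_l^{-1}\|v\|_s+\eps^{M'}\big),\qquad|j|\le s,\quad t\in I_l.
\]
Since $|I_l|\le d_l$, Gronwall's lemma on the $n+1$ intervals yields $\|v\|_s\le C_s\eps^{M'}$ for every $s$. Sobolev's inequality gives $|v|+\eps|\nabla_xv|\le C\eps^{M'-d/2}$, which improves the assumed bound. So $u$ exists up to time $t_0$.

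Let $u^\eps$ be its restriction to $\Omega$, and define $h^\eps$ by the boundary condition in \eqref{pb}. Time derivatives of $v$ are estimated from the equation, and the trace theorem gives $\|h^\eps\|_{H^M}\le C\eps^{M'-M-1}$. Replacing $M'$ by $M'+M$ makes this at most $\eps^M$. The lower bound follows from Proposition~\ref{induct}, applied with $\delta/2$; we may assume $\delta<1$.

The same construction applied to the family $u_0$ from which $u_n$ was built gives $\bar u^\eps$ and $\bar h^\eps$. The two Cauchy problems coincide for $t\le t_0-d_1$, and so do their solutions.
\end{proof}

\section{Systems of three equations}

In this section and the next, the outgoing eigenspace above a point $\zeta\in\Upsilon$ has dimension one. Since $B$ is onto, $b_\zeta B$ does not vanish on it.

\subsection{Kilque's configuration}

\begin{proof}[Proof of Theorem \ref{examples}(i)]
In \cite{Ki}, the frequencies with indices $1,3$ are incoming and those with index $2$ are outgoing. Assumptions 4 and 5 there, read up to homogeneity, say the following. The group $\Z\phi+\Z\psi$ has no glancing point and meets $\Upsilon$ only along its two axes. The only noncollinear resonances above it are the multiples of
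\[
\lambda_\phi\phi_1+\lambda_\psi\psi_1+\nu_2=0,\qquad\lambda_\phi\phi_3+\lambda_\psi\psi_2+\nu_2=0.
\]
These properties pass to $\mathbb Q\phi+\mathbb Q\psi$. We replace $\psi$ by $(\lambda_\psi/\lambda_\phi)\psi$ and $\nu$ by $-\nu/\lambda_\phi$, so that $\phi_1+\psi_1=\nu_2=\phi_3+\psi_2$. Take $\phi^1=\psi$, and let $\cS$ consist of the integer multiples of $\phi_1,\phi_3,\psi_1,\psi_3,\nu_1,\nu_2,\nu_3$.

Conditions (a) and (d) follow from the list of resonances. The only characteristic sums that leave $\cS$ are $k\nu_2-k\phi_3=k\psi_2$. They raise the level from $0$ to $1$, which gives (b).

For (c), all but finitely many elements of $\cS$ with $|k_1|\le K$ are multiples of $\phi_1$ or $\phi_3$. The sums $k\phi_1+k'\phi_3$ are covered by the small divisor Assumption 6 of \cite{Ki}. For a sum $\alpha+k\phi_i$ with $\alpha$ fixed and $|k|$ large, the difference between its normal component and any root is $k$ times an analytic function of $1/k$. Such a function either vanishes identically or is bounded below by a power of $1/|k|$.

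Finally, \eqref{sym} gives
\[
\Gamma=\frac{b_\psi B\,\pi_{\psi_2}\,q\big(\pi_{\nu_2}q(e_{\psi_1},e_{\phi_1}),e_{-\phi_3}\big)}{(\lambda_{\psi_1}-\lambda_{\nu_2})(\lambda_{\psi_1}-\lambda_{\psi_2})}\bigg|_{s=1,\ \eta=0},
\]
which is nonzero by hypothesis.
\end{proof}

\subsection{Generic systems}

\begin{proof}[Proof of Theorem \ref{examples}(ii)]
Let $\phi_i=(\phi,\xi_i)$ and $r=(\xi_3-\xi_1)/(\xi_1-\xi_2)$, so that
\[
(1+r)\phi_1-\phi_3=r\phi_2.
\]
By the Borel--Cantelli lemma, almost every $r$ has the following property: for each $D$ there is $C$ such that $|P(r)|\ge C^{-1}H^{-C}$ for all nonzero integer polynomials $P$ of degree at most $D$ and height $H$. Assume that it holds. The case $D=1$ gives the nonresonance and small divisor conditions of \cite{CW}.

Take $\phi^l=r^l\phi$. Then $\Lambda\setminus\{0\}\subset\Upsilon$, and the level of $P(r)\phi$ is the order of vanishing of $P$ at $0$. Let $\cS$ consist of $0$ and all incoming frequencies above $\Lambda$. Condition (a) is clear. The normal component of $P(r)\phi_1+Q(r)\phi_3$ differs from the three roots by fixed nonzero multiples of
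\[
Q(r),\qquad P(r),\qquad P(r)+(1+r)Q(r).
\]
This proves (c). If $P,Q\ne0$, the sum is characteristic only when $P(r)=-(1+r)Q(r)$. It then equals $-rQ(r)\phi_2$, whose level is higher by one. This proves (b). In (d), the frequency $jr\phi_2+k\phi_i$ is never outgoing. Since $r$ is transcendental, it is incoming only for $i=3$ and $j=k$.

By homogeneity, it suffices to check (e) for $l=1$. Put $\mathcal Q(f,f')=\sum_{k<d}\zeta_k(d\sA_k(0)f)f'$ with $\zeta=\phi$. As $(dA_i(0))_i$ varies, $\mathcal Q$ runs over all real bilinear maps: vary a tangential $dA_i(0)$ if $\eta\ne0$, and vary $dA_d(0)$ otherwise. Write $e_i=e_{\phi_i}$ for $i=1,3$, and let $e_2$ span the outgoing eigenspace. The only term in \eqref{sym} has $\beta=\nu_1$ and $\chi=\phi_3$. So $\Gamma$ is a nonzero constant times the product of two linear forms in $\mathcal Q$, namely the coordinates of
\[
\pi_{\phi_2}\big[(1+r)\mathcal Q(e_3,e_1)-\mathcal Q(e_1,e_3)\big]\qquad\text{and}\qquad I_{\nu_1\psi_2}.
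\]
The first form is clearly not identically zero. For the second, take $\mathcal Q(e_1,e_1)=e_2$ and let $\mathcal Q$ vanish on the other pairs of basis vectors. Then the source in \eqref{r2} vanishes, while the source in \eqref{r4} is a nonzero multiple of $a\,b_\phi Be_2$. Hence $I_{\nu_1\psi_2}\ne0$.
\end{proof}

\section{The example of gas dynamics}

Let $v$ be the specific volume and $\mathbf u$ the velocity. Choose units in which the equilibrium has $v=1$, $c(1)=1$ and $\mathbf u=(0,0,u_0)$, with Mach number $u_0\in(0,1)$. In terms of $p=1-v$ and $w=\mathbf u-(0,0,u_0)$, the equations are
\[
\partial_tp+\mathbf u\cdot\nabla p+v\operatorname{div}w=0,\qquad
\partial_tw+\mathbf u\cdot\nabla w+v^{-1}c(v)^2\nabla p=0.
\]
For $0<\mathfrak m<1$ we take $B(p,w)=(w_1,w_2,w_3-\mathfrak mp)$. The boundary condition of \cite{Ki} is the case $\mathfrak m=u_0$. The following statement therefore contains Theorem~\ref{examples}(iii).

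\begin{proposition}
Assumptions \ref{A1} and \ref{A2} hold with
\[
\Upsilon=\{\zeta\neq0:\ |\eta|=\mathsf k|\tau|\},\qquad\mathsf k^2=\frac{1-\mathfrak m^2}{1-u_0^2}.
\]
Suppose that $r=-(1-u_0\mathfrak m)/(1+u_0\mathfrak m)$ is not a Liouville number and that no positive power of $r$ is rational. Then for every $\phi\in\Upsilon$, \cite[Theorem 1.10]{CW} applies, and there are chains of every length made of pairwise transverse frequencies.
\end{proposition}

\begin{proof}
\emph{Step 1: the linear problem.} For $\alpha=(\tau,K)$ with $K=(\eta,\xi)$, put $\varpi(\alpha)=\tau+u_0\xi$. The vorticity modes are given by $\varpi=0$, $p=0$, $K\cdot w=0$, and they are incoming. The acoustic modes are given by $\varpi^2=|K|^2$ and $w=-pK/\varpi$. Their roots are
\[
\xi_{1,2}=\frac{u_0\tau\mp\mathsf s}{1-u_0^2},\qquad\mathsf s=\sqrt{\tau^2-(1-u_0^2)|\eta|^2},
\]
with the branch equal to $\tau$ at $\eta=0$. When they are real and distinct, $\xi_1$ is incoming and $\xi_2$ is outgoing. The glancing set is $\{\mathsf s=0\}$.

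The linear form $\mathsf sp+u_0(\eta_1w_1+\eta_2w_2)-\tau w_3$ is nonzero for $\zeta\neq0$. It annihilates the vorticity modes and the mode $\xi_1$. By analyticity and continuity, its kernel is $E_-(\zeta)$. Since $\ker B$ is spanned by $(1,0,0,\mathfrak m)$, we may take $\Delta=\mathsf s-\mathfrak m\tau$. Its zero set is $\Upsilon$, where $\partial_\tau\Delta=\mathfrak m^{-1}-\mathfrak m\ne0$.

From now on $\xi_1,\xi_2$ and $\varpi_1,\varpi_2$ denote the values for the acoustic modes at a point $(1,\eta)\in\Upsilon$. We have
\[
\varpi_{1,2}=\frac{1\mp u_0\mathfrak m}{1-u_0^2},\qquad r\varpi_2=-\varpi_1,\qquad -1<r<0.
\]
The vector $(1,0,0,\mathfrak m)$ is the sum of the incoming acoustic mode with $p=1$ and of the vorticity mode with $w=\varpi_1^{-1}(\eta,u_0\mathsf k^2)$. The system is conservative in density and momentum. The three values of $\varpi$ above $\phi$ are proportional to $0,-r,1$, so the conditions of \cite{CW} on the phases hold because $r$ is irrational and not Liouville.

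\emph{Step 2: choice of the frequencies.} By homogeneity we may assume that $\phi$ has $\tau=1$. Let
\[
\phi^l=r^l(1,\mathsf k\cos\theta_l,\mathsf k\sin\theta_l),
\]
where $\theta_0$ is given by $\phi$. Let $\cS$ consist of all frequencies above $\Lambda$ with $\varpi=0$, together with the incoming acoustic frequencies above the axes $\Z\phi^l$. The components $\tau$ and $\xi$ of these frequencies do not depend on the angles.

If $\zeta=\sum k_l\phi^l$ has at least two nonzero coefficients, then, uniformly in $k$ and $x\in\R$,
\begin{equation}\label{meas}
\big|\{(\theta_1,\dots,\theta_n):\ ||\eta|^2-x|\le\varsigma\}\big|\le C\varsigma^{1/4}.
\end{equation}
Indeed, let $l$ be the largest index with $k_l\ne0$, and let $\eta_*$ be the contribution of the lower indices to $\eta$. The set where $|\eta_*|\le\varsigma^{1/2}$ has measure $O(\varsigma^{1/2})$. Outside it, $|\eta|^2$ is a constant plus a sinusoid in $\theta_l$ of amplitude at least $c\varsigma^{1/2}$. This gives \eqref{meas}.

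By \eqref{meas} and the Borel--Cantelli lemma, almost every choice of angles has two properties. First, every such $\zeta$ is nonzero, nonglancing and outside $\Upsilon$. Second, whenever $\alpha,\alpha'\in\cS$ have their sum above such a $\zeta$, the value of $|\varpi^2-|K|^2|$ at $\alpha+\alpha'$ is at least $c(1+|k|+|k'|)^{-C}$. We fix such angles, pairwise distinct modulo $2\pi$, and satisfying
\begin{equation}\label{angle}
\mathsf k^2\cos(\theta_l-\theta_{l-1})+\xi_1\xi_2\ne0.
\end{equation}

\emph{Step 3: conditions (a)--(d).} Condition (a) is clear. Off the axes, a sum of two elements of $\cS$ is characteristic only if $\varpi=0$, and then it lies in $\cS$. Suppose that a sum is amplified above $k\phi^l$, so that $\varpi=-kr^{l-1}\varpi_1\neq0$. The two terms cannot both be vorticity modes. They cannot both be acoustic either, since they would lie above the same axis and their sum would be incoming. So exactly one is acoustic, above some $k'\phi^{l'}$, and $k'r^{l'}=-kr^{l-1}$. This forces $l'=l-1$ and $k'=-k$, and (b) follows. The frequency in (d) lies off the axes, and it has $\varpi=0$ only if $\chi$ is acoustic and $j=k$.

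For (c), Step~2 controls the distance to the acoustic roots off the axes. Every other distance is $\varpi_1/u_0$ times the modulus of a number
\[
a_{-1}r^{-1}+a_0+a_1r+\dots+a_nr^n,
\]
with integer coefficients and with $a_1,\dots,a_n$ bounded in terms of $K$. If $a_{-1}=0$, these numbers lie in finitely many translates of $\Z$, so the nonzero ones are bounded away from $0$. The case $a_{-1}\ne0$ only concerns the outgoing root above $\Z\phi^0$. If both terms of the sum lie above that axis, then $a_1=\dots=a_n=0$, and we use that $r$ is not Liouville. If neither does, then $a_0=0$, and the numbers lie in finitely many translates of $r^{-1}\Z$.

\emph{Step 4: condition (e).} By homogeneity, consider the pair $\phi=(1,\eta)$, $\psi=r(1,\eta')$, where $\eta$ and $\eta'$ have length $\mathsf k$ and make an angle $\theta$. Give the index $3$ to vorticity modes. By Step~3, the only path in \eqref{sym} is
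\[
\psi_3+\phi_3=\nu_3,\qquad\nu_3-\phi_1=\psi_2,
\]
and the trace of $\sigma_{\nu_3}$ is zero. We must show that the composition of these two interactions is nonzero.

On eigenvectors, $q$ equals $A_3(0)^{-1}$ times the quadratic term of the Euler equations. When one factor is a vorticity mode, only the convective terms contribute. The linearized system is symmetric, so $\pi_\alpha A_3(0)^{-1}$ is a nonzero multiple of the orthogonal projector onto $\ker L(0,\alpha)$. For the vorticity space the multiple is $1/u_0$.

The two vorticity modes have wave vectors $(\eta,-1/u_0)$ and $r(\eta',-1/u_0)$; call their sum $\mathbf K$. Up to nonzero factors, their velocities are $W=(\eta,u_0\mathsf k^2)$ and $W'=(\eta',u_0\mathsf k^2)$. Their convective interaction is
\[
i\mathsf k^2(\cos\theta-1)\,S,\qquad S=W+rW'.
\]
Let $\mathcal W$ be the orthogonal projection of $S$ onto $\mathbf K^\perp$.

The modes $-\phi_1$ and $\psi_2$ both have $\varpi=-\varpi_1$. Their eigenvectors are $(1,\mathbf n)$ and $(1,\mathbf n')$, and their wave vectors are $\varpi_1\mathbf n$ and $\varpi_1\mathbf n'$, with unit vectors
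\[
\mathbf n=-\varpi_1^{-1}(\eta,\xi_1),\qquad\mathbf n'=r\varpi_1^{-1}(\eta',\xi_2).
\]
Since $\mathbf K=\varpi_1(\mathbf n'-\mathbf n)$, we have $\mathcal W\cdot\mathbf n=\mathcal W\cdot\mathbf n'$. The scalar product of $(1,\mathbf n')$ with the interaction of $(0,\mathcal W)$ and $(1,\mathbf n)$ is $i$ times
\[
\varpi_1(\mathcal W\cdot\mathbf n)(1+\mathbf n\cdot\mathbf n')+(\mathbf n\cdot\mathbf K)(\mathcal W\cdot\mathbf n')=2\varpi_1(\mathcal W\cdot\mathbf n)(\mathbf n\cdot\mathbf n').
\]
As $\mathbf n+\mathbf n'$ is orthogonal to $\mathbf K$,
\[
\mathcal W\cdot\mathbf n=\tfrac12S\cdot(\mathbf n+\mathbf n')=\frac{\mathsf k^2(1+r)}{2\varpi_1}(r\varpi_2-\varpi_1)=-\mathsf k^2(1+r).
\]
Therefore $\Gamma(\phi,\psi)$ is a nonzero multiple of
\[
(1+r)(1-\cos\theta)\big(\mathsf k^2\cos\theta+\xi_1\xi_2\big),
\]
which does not vanish, by the choice of the angles and \eqref{angle}.
\end{proof}

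The intermediate frequency $\nu_3$ in this loop is incoming. The resonances examined in \cite[Section 5]{Ki} all pass through the outgoing frequency $\nu_2$, so their absence does not prevent the instability.

\begin{thebibliography}{CGW}
\bibitem[AM]{AM} M. Artola, A. Majda, \emph{Nonlinear development of instabilities in supersonic vortex sheets I}, Phys. D 28 (1987).
\bibitem[BS]{BS} S. Benzoni-Gavage, D. Serre, \emph{Multidimensional hyperbolic partial differential equations}, Oxford University Press, 2007.
\bibitem[CGM]{CGM} C. Cheverry, O. Gu\`es, G. M\'etivier, \emph{Oscillations fortes sur un champ lin\'eairement d\'eg\'en\'er\'e}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003).
\bibitem[CM]{CM} D. C\'ordoba, L. Mart\'inez-Zoroa, \emph{Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,1/2-\epsilon}\cap L^2$ force}, arXiv:2309.08495.
\bibitem[CG]{CG} J.-F. Coulombel, O. Gu\`es, \emph{Geometric optics expansions with amplification for hyperbolic boundary value problems: linear problems}, Ann. Inst. Fourier 60 (2010).
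\bibitem[CGW]{CGW} J.-F. Coulombel, O. Gu\`es, M. Williams, \emph{Semilinear geometric optics with boundary amplification}, Anal. PDE 7 (2014).
\bibitem[CW]{CW} J.-F. Coulombel, M. Williams, \emph{The Mach stem equation and amplification in strongly nonlinear geometric optics}, Amer. J. Math. 139 (2017); arXiv:1501.02793.
\bibitem[Gr]{Gr} E. Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. 53 (2000).
\bibitem[Gu]{Gu} O. Gu\`es, \emph{D\'eveloppement asymptotique de solutions exactes de syst\`emes hyperboliques quasilin\'eaires}, Asymptotic Anal. 6 (1993).
\bibitem[He]{He} R. Hersh, \emph{Mixed problems in several variables}, J. Math. Mech. 12 (1963).
\bibitem[Ki]{Ki} C. Kilque, \emph{Transverse instability of high frequency weakly stable quasilinear boundary value problems}, arXiv:2206.14447.
\bibitem[Le]{Le} V. Lescarret, \emph{Wave transmission in dispersive media}, Math. Models Methods Appl. Sci. 17 (2007).
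\bibitem[LT]{LT} Y. Lu, B. Texier, \emph{A stability criterion for high-frequency oscillations}, M\'em. Soc. Math. Fr. 142 (2015).
\bibitem[MR]{MR} A. Majda, R. Rosales, \emph{A theory for spontaneous Mach stem formation in reacting shock fronts I}, SIAM J. Appl. Math. 43 (1983).
\bibitem[Me]{Me} G. M\'etivier, \emph{Para-differential calculus and applications to the Cauchy problem for nonlinear systems}, Edizioni della Normale, 2008.
\bibitem[Ru]{Ru} D. L. Russell, \emph{A unified boundary controllability theory for hyperbolic and parabolic partial differential equations}, Stud. Appl. Math. 52 (1973).
\bibitem[Wi]{Wi} M. Williams, \emph{Hyperbolic boundary problems with large oscillatory coefficients: multiple amplification}, arXiv:1906.04074.
\bibitem[Za]{Za} A. Zahl, \emph{First order hyperbolic boundary value problems with a large oscillatory zero order term}, arXiv:2104.08532.
\end{thebibliography}

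\end{document}
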